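\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\sgn{\mathop{\mathrm{sgn}}\nolimits}
\def\mO{{\mathcal{O}}}
\def\cL{{\mathcal{L}}}
\def\be{{\mathbf{e}}}
\def\bk{{\mathbf{k}}}
\def\bp{{\mathbf{p}}}
\def\bq{{\mathbf{q}}}
\def\bu{{\mathbf{u}}}
\def\bv{{\mathbf{v}}}
\def\bx{{\mathbf{x}}}
\def\by{{\mathbf{y}}}
\def\bz{{\mathbf{z}}}
\def\spin{{\{\uparrow,\downarrow\}}}
\def\ua{{\uparrow}}
\def\da{{\downarrow}}
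\def\la{{\lambda}}
\def\eps{{\varepsilon}}
\def\G{{\Gamma}}
\def\s{{\sigma}}

\begin{document}

\title{\large\bf A SHORT PROOF OF THE PERTURBATIVE BOUNDS\\ \smallskip FOR MANY-ELECTRON SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kashima's theorem on the perturbation series of the 4 point correlation function of the Hubbard model is proved directly in the Fock space, in any dimension. The interacting system is rotated into a free copy of itself. Along the rotation the equation of motion has no contraction terms, and its integral is a linear equation for the time-ordered correlation functions. One estimate of the operator in this equation implies the theorem, with smaller constants and with an error bound valid for every real coupling constant. No Grassmann integral, discretization of time, tree formula or counting of graphs is needed.
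\end{abstract}

\tableofcontents

\section{Introduction}
Electrons on a finite lattice at inverse temperature $\beta$ are described by the expectation values $\<\mO\>_U=\Tr(e^{-\beta H}\mO)/\Tr e^{-\beta H}$, where $H=H_0+UW$ is the sum of a quadratic Hamiltonian and an interaction of strength $U$. These expectation values are real analytic in $U$. Since the norm of $W$ is proportional to the volume, however, a direct estimate of their Taylor series $\sum_na_nU^n$ is useless on a large lattice. For the Hubbard model and a 4 point observable $\mO$, Kashima \cite[Theorem 4.10]{K} obtained estimates in which the volume enters only through the $L^1$-norm $D$ of the free covariance. He proved
\begin{enumerate}[(1)]
\item that $\<\mO\>_U=\sum_{n=0}^{\infty}a_nU^n$ for real $U$ with $|U|\le 1/(27D)$, and
\item explicit bounds, for the same $U$, on $\<\mO\>_U$ and on the error made by truncating the series at any order.
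\end{enumerate}
The purpose of this paper is to give a short, self-contained proof of this result, which is restated in full as Theorem \ref{thm_main}.

The proof in \cite{K} discretizes the time, represents the partition function by a Grassmann integral and expands its logarithm by the tree formula of Salmhofer and Wieczerkowski \cite{SW}. It then applies the determinant bound of Pedra and Salmhofer \cite{PS}, counts the trees and removes the discretization. A tree formula combined with a determinant or Pfaffian bound is also the basis of the arguments of Abdesselam and Rivasseau \cite{AR} and of Salmhofer \cite{S}, and of the cumulant estimates in the recent works \cite{C}, \cite{HZL}. There are other methods within the Grassmann formalism. Feldman, Kn\"orrer and Trubowitz \cite{FKT} used integration by parts and Wick ordering to write the correlation functions as Gaussian integrals of $(1-R)^{-1}f$, where $R$ is an operator on the Grassmann algebra, and estimated $R$ by Gram's inequality. Albeverio, Borasi, De Vecchi and Gubinelli \cite{ABDG} constructed weakly coupled Fermi fields from Grassmann-valued stochastic differential equations.

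Our strategy is to add free copies (replicas) of the system and to consider time-ordered expectation values $S_U$ of fields which are linear combinations of the replicas. If the interacting replica is rotated into an unused free one, the derivative of each field with respect to the angle anti-commutes with all the rotated fields. Its equation of motion therefore contains the interaction term but no contraction. Integrating over the angle we obtain
$$S_U=S_0+U\cL S_U$$
with an explicit operator $\cL$ independent of $U$. H\"older's inequality gives $|S_U|\le1$, and a one-variable integral shows that $\cL$ has norm at most $27D/8$ in a weighted supremum norm. By iteration,
\begin{equation}\label{eq_intro}
\Big|\<\mO\>_U-\sum_{n=0}^{m}a_nU^n\Big|\le\frac{81}{8}\Big(\frac{27D|U|}{8}\Big)^{m+1}\qquad(U\in\R,\ m\ge0),
\end{equation}
which is stronger than the error bound in \cite{K}.

Several of the ingredients are borrowed. Solving a linear equation for the correlation functions in a weighted supremum norm is the Kirkwood--Salsburg method \cite[Chapter 4]{R}, and the closest Fermionic precedent known to us is \cite{FKT}. The rotation is a Fermionic version of the Maurey--Pisier argument for Gaussian measures \cite{P}. The cosine of the angle plays the part of the interpolation parameters in the tree formulas. Bru and de Siqueira Pedra \cite{BP} used H\"older's inequality, in a quasi-free state over an enlarged one-particle space, to prove the sharp determinant bound. We apply it to the interacting state, so that the remainder is bounded together with the coefficients and no analytic continuation is required. What we believe to be new is the equation of Proposition \ref{pro_linear} and its estimate in Lemma \ref{lem_norm}, which take the place of the whole expansion. No result of the works cited above is used in the proof.

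The paper is arranged as follows. Section \ref{sec_theory} introduces the model, the covariance and the coefficients $a_n$. The linear equation is derived in Section \ref{sec_replica} and estimated in Section \ref{sec_bound}, which ends with the main theorem. Section \ref{sec_numerical} compares \eqref{eq_intro} with the numerical bounds in \cite{K}. Appendix \ref{app_coefficients} checks that the formula by which $a_n$ is defined in \cite{K} gives the Taylor coefficients of $\<\mO\>_U$. This is a standard computation and contains no estimate.

\section{The perturbation theory}\label{sec_theory}
This section recalls the setting of \cite{K} and records the two properties of the covariance which we need.

\subsection{The Hubbard model and the correlation function}
Let $d,L\in\N$, $\beta>0$ and $t,t',\mu\in\R$. Put $\G:=\Z^d/(L\Z)^d$ and $\G^*:=(2\pi\Z/L)^d/(2\pi\Z)^d$. The hopping matrix $F$ on $\G$ is
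\begin{align*}
F(\bx,\by)&:=\frac1{L^d}\sum_{\bk\in\G^*}e^{i\<\bk,\by-\bx\>}E_{\bk},\\
E_{\bk}&:=-2t\sum_{j=1}^d\cos k_j-4t'\sum_{1\le j<l\le d}\cos k_j\cos k_l-\mu.
\end{align*}
We only use that $F$ is real, symmetric and translation invariant. Let $\psi_{\bx\s}^*$, $\psi_{\bx\s}$ be the creation and annihilation operators on the Fermionic Fock space over $\G\times\spin$. For $U\in\R$ the Hamiltonian is $H:=H_0+UW$, where
$$H_0:=\sum_{\bx,\by\in\G}\sum_{\s\in\spin}F(\bx,\by)\psi_{\bx\s}^*\psi_{\by\s},\qquad
W:=\sum_{\bx\in\G}\psi_{\bx\ua}^*\psi_{\bx\da}^*\psi_{\bx\da}\psi_{\bx\ua}.$$
We write $\<B\>_U:=\Tr(e^{-\beta H}B)/\Tr e^{-\beta H}$. Given any $\bx_1,\bx_2,\by_1,\by_2\in\G$, the correlation function to be studied is $\<\mO\>_U$ with
$$\mO:=\psi_{\bx_1\ua}^*\psi_{\bx_2\da}^*\psi_{\by_2\da}\psi_{\by_1\ua}+\psi_{\by_1\ua}^*\psi_{\by_2\da}^*\psi_{\bx_2\da}\psi_{\bx_1\ua}.$$

\subsection{The covariance}
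For $s\in[-\beta,\beta]$ define the matrix $C(s)$ on $\G$ and the decay constant $D>0$ by
\begin{align*}
C(s)&:=\begin{cases}e^{sF}(1+e^{\beta F})^{-1}&\text{if }s\ge0,\\ -e^{sF}(1+e^{-\beta F})^{-1}&\text{if }s<0,\end{cases}\\
D&:=\int_{-\beta}^{\beta}ds\sum_{\bx\in\G}|C(s)(\bx,\mathbf{0})|.
\end{align*}
The covariance $C(\bx\s s,\by\tau s')$ of \cite{K} equals $\delta_{\s,\tau}C(s-s')(\bx,\by)$, so $D$ is the same constant as in \cite{K}. Directly from the definition,
\begin{equation}\label{eq_C}
C(s)=-C(s+\beta)\quad(-\beta\le s<0),\qquad C(0+)-C(0-)=1,
\end{equation}
and $C'(s)=C(s)F$ for $s\ne0$.

\begin{lemma}\label{lem_C}
Let $\eps\in\{+1,-1\}$ and $s\in[0,\beta]$.
\begin{enumerate}[(i)]
\item For any $\bx\in\G$,
$$\sum_{\by\in\G}\int_0^\beta ds'\,|C(\eps(s-s'))(\bx,\by)|=\frac D2.$$
\item Let $g:[0,\beta]\to\C^{\G}$ be continuous and piecewise $C^1$. If $g(\beta)=-g(0)$ and $g'=\eps(Fg+f)$ outside a finite set, then
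$$g(s)=\int_0^\beta ds'\,C(\eps(s-s'))f(s').$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By symmetry and translation invariance, $\sum_{\by}|C(r)(\bx,\by)|=\sum_{\by}|C(r)(\by,\mathbf{0})|$. This function of $r$ has period $\beta$ by \eqref{eq_C}, and $r=\eps(s-s')$ runs over an interval of length $\beta$.

(ii) Both sides are continuous in $s$, so we may assume $0<s<\beta$. By \eqref{eq_C} the function $s'\mapsto C(\eps(s-s'))g(s')$ has equal values at $0$ and $\beta$, and it jumps by $-\eps g(s)$ at $s'=s$. Elsewhere it is continuous, with piecewise derivative $\eps C(\eps(s-s'))f(s')$. Thus the integral of this derivative is $\eps g(s)$.
\end{proof}

\subsection{The perturbation series}
The coefficients of the series are defined in \cite{K} as follows. For $\la\in\C$ and $\mathcal{X}\in\G^4$ set
$$V_\la(\mathcal{X}):=\sum_{\bx\in\G}1_{\mathcal{X}=(\bx,\bx,\bx,\bx)}+\la 1_{\mathcal{X}=(\bx_1,\bx_2,\by_1,\by_2)}+\la 1_{\mathcal{X}=(\by_1,\by_2,\bx_1,\bx_2)},$$
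where $1_P$ is $1$ if $P$ holds and $0$ otherwise. Then
\begin{align}
G_n(\la):={}&\frac{(-1)^n}{n!}\sum_{\substack{\bp_1,\dots,\bp_{2n}\in\G\\ \bq_1,\dots,\bq_{2n}\in\G}}\prod_{j=1}^nV_\la(\bp_{2j-1},\bp_{2j},\bq_{2j-1},\bq_{2j})\int_{[0,\beta]^n}ds_1\cdots ds_n\notag\\
&\cdot\det\big(1_{j-l\in2\Z}\,C(s_{\lceil j/2\rceil}-s_{\lceil l/2\rceil})(\bp_j,\bq_l)\big)_{1\le j,l\le2n},\label{eq_G}\\
a_n:={}&-\frac1\beta\frac{d}{d\la}\sum_{j=1}^{n+1}\frac{(-1)^{j-1}}{j}\sum_{\substack{m_1+\dots+m_j=n+1\\ m_1,\dots,m_j\ge1}}\prod_{l=1}^jG_{m_l}(\la)\Bigg|_{\la=0}.\label{eq_a}
\end{align}
(There is one parameter $\la_{\mathcal{X}}$ for each $\mathcal{X}\in\G^4$ in \cite{K}. We have set to zero those which are not differentiated.) These formulas enter our argument only through the next statement, which is proved in Appendix \ref{app_coefficients}.

\begin{proposition}\label{pro_taylor}
The number $a_n$ is the $n$th Taylor coefficient at $0$ of the real analytic function $U\mapsto\<\mO\>_U$.
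\end{proposition}

\section{Replica formulation}\label{sec_replica}
In this section we place $\<\mO\>_U$ in a family of uniformly bounded correlation functions which satisfies a closed linear equation. The coupling constant $U$ is an arbitrary real number.

\subsection{The time-ordered correlation functions}
For $N\ge0$ consider the Fermionic Fock space over $\G\times\spin\times\{0,\dots,N\}$, with creation operators $\psi^{+}_{\bx\s r}$ and annihilation operators $\psi^{-}_{\bx\s r}$. We call $r$ the replica index. Only the replica $0$ interacts:
$$K:=\sum_{r=0}^NH_0^{(r)}+UW^{(0)},$$
where the superscript $(r)$ means that the operator is built from the fields of the replica $r$. For $\bu=(\bu(0),\dots,\bu(N))\in\R^{N+1}$ and $\eps=\pm$ (identified with $\pm1$) put $\psi^{\eps}_{\bx\s}(\bu):=\sum_r\bu(r)\psi^{\eps}_{\bx\s r}$. Then
\begin{equation}\label{eq_CAR}
\{\psi^{\eps}_{\bx\s}(\bu),\psi^{\eps'}_{\by\tau}(\bv)\}=\<\bu,\bv\>\,\delta_{\bx,\by}\delta_{\s,\tau}\delta_{\eps,-\eps'}.
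\end{equation}
If $\bu$ is a unit vector, $B=\psi^{\eps}_{\bx\s}(\bu)$ satisfies $B^*B+BB^*=1$, and so $\|B\|\le1$.

\begin{definition}
A \emph{letter} is a tuple $(\bx,\s,\eps,\bu,s)$ consisting of a site, a spin, a sign, a unit vector $\bu\in\R^{N+1}$ and a time $s\in[0,\beta]$. A \emph{word} is a sequence $A=((\bx_j,\s_j,\eps_j,\bu_j,s_j))_{j=1}^k$ of an even number $k\ge2$ of arbitrary letters with a common $N$. Both $k$ and $N$ depend on the word. We set $\psi_j:=e^{s_jK}\psi^{\eps_j}_{\bx_j\s_j}(\bu_j)e^{-s_jK}$, $\rho:=e^{-\beta K}/\Tr e^{-\beta K}$ and
\begin{equation}\label{eq_S}
S_U(A):=\sgn(\pi)\Tr(\rho\,\psi_{\pi(1)}\cdots\psi_{\pi(k)}).
\end{equation}
Here $\pi$ is the permutation with $s_{\pi(1)}\ge\dots\ge s_{\pi(k)}$ which keeps letters of equal time in their original order.
\end{definition}

The words form a countable disjoint union of compact metric spaces. The function $S_U$ is Borel, since it is continuous on each of the Borel sets where $k,N,\pi$ are fixed. The right hand side of \eqref{eq_S} is linear in each $\bu_j$. We also note the following fact.
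\begin{enumerate}
\item[($*$)] If $\bu_j(r)=0$ for all $j$, the replica $r$ and its part of $K$ can be deleted without changing $S_U(A)$.
\end{enumerate}
Indeed, write the Fock space as a tensor product whose second factor is the Fock space of the replica $r$, in such a way that the fields of the other replicas act on the first factor only. The Hamiltonian of the replica $r$ is even, so it acts on the second factor only, and its partition function cancels in \eqref{eq_S}.

The next lemma is a case of H\"older's inequality for traces. We include the usual interpolation proof.

\begin{lemma}\label{lem_holder}
For any word $A$ and any $U\in\R$, $|S_U(A)|\le1$.
\end{lemma}
\begin{proof}
Relabel the letters so that $s_1\ge\dots\ge s_k$. By cyclicity of the trace, $S_U(A)$ is, up to a sign, of the form
\begin{equation}\label{eq_holder}
\Tr(\rho^{\alpha_1}B_1\cdots\rho^{\alpha_k}B_k),\qquad\|B_j\|\le1,
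\end{equation}
with $\alpha_1=1-(s_1-s_k)/\beta$ and $\alpha_j=(s_{j-1}-s_j)/\beta$ for $j\ge2$. The point $\alpha$ lies in the simplex $\{\alpha_j\ge0,\ \sum_j\alpha_j=1\}$. Let $\Delta$ be the set of points of the simplex at which \eqref{eq_holder} has modulus at most $1$ for all contractions $B_j$. It contains the vertices, because $|\Tr(\rho B)|\le\|B\|$.

Let $\alpha',\alpha''\in\Delta$ and insert $\alpha=(1-z)\alpha'+z\alpha''$ in \eqref{eq_holder}. The result is an entire function of $z$, bounded on the strip $0\le\mathrm{Re}\,z\le1$. Its modulus is at most $1$ on both boundary lines, since imaginary powers of $\rho$ are unitary and can be absorbed in the $B_j$. By the three lines theorem the same bound holds for $z\in[0,1]$. Hence $\Delta$ is convex, and it is the whole simplex.
\end{proof}

\subsection{The equation of motion}
Let $\be:=(1,0,\dots,0)$ and let $\bar\s$ be the spin opposite to $\s$. For a word $A$, an index $j$, $\by\in\G$ and $s\in[0,\beta]$, let $A[j,\by,s]$ be the word obtained by replacing the $j$th letter of $A$ by the three letters
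$$(\by,\bar\s_j,+,\be,s),\quad(\by,\bar\s_j,-,\be,s),\quad(\by,\s_j,\eps_j,\be,s).$$
Note that $A[j,\by,s]$ does not depend on $\bu_j$.

\begin{lemma}\label{lem_motion}
If $\<\bu_j,\bu_i\>=0$ for all $i\ne j$, then
$$S_U(A)=U\bu_j(0)\sum_{\by\in\G}\int_0^\beta ds\,C(\eps_j(s_j-s))(\bx_j,\by)\,S_U(A[j,\by,s]).$$
\end{lemma}
\begin{proof}
Write $\s,\eps,\bu$ for $\s_j,\eps_j,\bu_j$. Let $g(s)(\by)$ be the value of $S_U$ on the word obtained from $A$ by changing $(\bx_j,s_j)$ to $(\by,s)$. Its $j$th factor is $\psi(s):=e^{sK}\psi^{\eps}_{\by\s}(\bu)e^{-sK}$. We check the hypotheses of Lemma \ref{lem_C} (ii).

By \eqref{eq_CAR} and the assumption, $\psi(s_i)$ anti-commutes with $\psi_i$ for every $i\ne j$. Moving $\psi(s)$ past a factor of the same time thus changes the sign of the product in \eqref{eq_S} as well as that of the permutation, and leaves the value unchanged. Therefore $g$ is continuous on $[0,\beta]$, and
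$$g(\beta)(\by)=(-1)^{j-1}\Tr(\rho\,\psi(\beta)B),\qquad g(0)(\by)=(-1)^{k-j}\Tr(\rho\,B\psi(0)),$$
where $B$ is the signed time-ordered product of the other $k-1$ factors. The two traces are equal because $\rho\,\psi(\beta)=\psi(0)\rho$. As $k$ is even, $g(\beta)=-g(0)$.

Between the times $s_i$ $(i\ne j)$ the order of the factors is fixed, and we differentiate using
$$[K,\psi^{\eps}_{\by\s}(\bu)]=\eps\Big(\sum_{\bz\in\G}F(\by,\bz)\psi^{\eps}_{\bz\s}(\bu)+U\bu(0)\,\psi^+_{\by\bar\s0}\psi^-_{\by\bar\s0}\psi^{\eps}_{\by\s0}\Big).$$
For such $s$ the three new letters of $A[j,\by,s]$ move as a block under time ordering, and a block of three produces the same sign as a single letter. Hence $g'=\eps(Fg+f)$ with $f(s)(\by)=U\bu(0)S_U(A[j,\by,s])$. Since $S_U(A)=g(s_j)(\bx_j)$, Lemma \ref{lem_C} (ii) gives the claim.
\end{proof}

\subsection{Rotation into a free replica}
The orthogonality required in Lemma \ref{lem_motion} is produced by a rotation. For a unit vector $\bu\in\R^{N+1}$ and $\theta\in[0,\pi/2]$ define the unit vector
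$$\bu^\theta:=(\bu(0)\cos\theta,\ \bu(1),\dots,\bu(N),\ \bu(0)\sin\theta)\in\R^{N+2}.$$
Let $A^\theta$ be the word obtained from $A$ by replacing every $\bu_j$ by $\bu_j^\theta$. For a Borel function $f$ on words which is bounded for each fixed length, set
\begin{equation}\label{eq_L}
\begin{split}
(\cL f)(A):={}&\int_0^{\pi/2}d\theta\,\sin\theta\sum_{j=1}^k\bu_j(0)\\
&\cdot\sum_{\by\in\G}\int_0^\beta ds\,C(\eps_j(s_j-s))(\bx_j,\by)\,f(A^\theta[j,\by,s]).
\end{split}
\end{equation}
Then $\cL f$ is a function of the same kind. The operator $\cL$ is linear and does not depend on $U$.

\begin{proposition}\label{pro_linear}
For any $U\in\R$, $S_U=S_0+U\cL S_U$.
\end{proposition}
\begin{proof}
The unit vector $\bv:=(-\sin\theta,0,\dots,0,\cos\theta)\in\R^{N+2}$ satisfies
$$\frac{d}{d\theta}\bu_j^\theta=\bu_j(0)\,\bv,\qquad\<\bv,\bu_j^\theta\>=0\qquad(j=1,\dots,k).$$
By multilinearity, $\frac{d}{d\theta}S_U(A^\theta)=\sum_j\bu_j(0)S_U(A^\theta_j)$, where $A_j^\theta$ is $A^\theta$ with $\bu_j^\theta$ replaced by $\bv$. Lemma \ref{lem_motion} applies to the $j$th letter of $A^\theta_j$. Since $\bv(0)=-\sin\theta$ and $A_j^\theta[j,\by,s]=A^\theta[j,\by,s]$, integration over $\theta$ yields
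$$S_U(A^0)-S_U(A^{\pi/2})=U(\cL S_U)(A).$$
The word $A^0$ does not involve the replica $N+1$, and $A^{\pi/2}$ does not involve the replica $0$. By ($*$), $S_U(A^0)=S_U(A)$ and $S_U(A^{\pi/2})$ is independent of $U$. Taking $U=0$ in the last display shows that $S_U(A^{\pi/2})=S_0(A)$.
\end{proof}

\section{Upper bound on the perturbation series}\label{sec_bound}
We now estimate $\cL$, iterate Proposition \ref{pro_linear} and deduce the main theorem.

\subsection{Evaluation of the operator $\cL$}
Give each word the weight
$$w(A):=\prod_{j=1}^k\Big(1+\frac{|\bu_j(0)|}{2}\Big)\ \ge1.$$

\begin{lemma}\label{lem_norm}
If $f$ is a Borel function on words and $|f|\le w$, then $|\cL f|\le\frac{27D}{8}\,w$.
\end{lemma}
\begin{proof}
Put $b_j:=|\bu_j(0)|/2$. For all $\by$ and $s$,
$$w(A^\theta[j,\by,s])=\Big(\frac32\Big)^3\prod_{i\ne j}(1+b_i\cos\theta).$$
We insert this in \eqref{eq_L}, use Lemma \ref{lem_C} (i) and substitute $\xi=\cos\theta$ to get
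$$|(\cL f)(A)|\le\frac D2\cdot\frac{27}{8}\int_0^1d\xi\sum_{j=1}^k2b_j\prod_{i\ne j}(1+b_i\xi)=\frac{27D}{8}\int_0^1d\xi\,\frac{d}{d\xi}\prod_{i=1}^k(1+b_i\xi).$$
The last integral equals $w(A)-1$.
\end{proof}

\begin{proposition}\label{pro_remainder}
For any $U\in\R$ and $n\ge0$,
$$|a_n|\le\frac{81}{8}\Big(\frac{27D}{8}\Big)^n,\qquad\Big|\<\mO\>_U-\sum_{l=0}^{n-1}a_lU^l\Big|\le\frac{81}{8}\Big(\frac{27D|U|}{8}\Big)^n.$$
\end{proposition}
\begin{proof}
Applying Proposition \ref{pro_linear} $n$ times gives
$$S_U=\sum_{l=0}^{n-1}U^l\cL^lS_0+U^n\cL^nS_U.$$
By Lemmas \ref{lem_holder} and \ref{lem_norm}, $|\cL^nS_U|\le(27D/8)^nw$ for every real $U$, including $U=0$.

The two monomials of $\mO$ correspond to two words $A_1,A_2$ of length $4$, with $N=0$, all $\bu_j=\be$ and all $s_j=0$. We have $\<\mO\>_U=S_U(A_1)+S_U(A_2)$ and $w(A_1)+w(A_2)=2(3/2)^4=81/8$. Both inequalities therefore hold with $(\cL^lS_0)(A_1)+(\cL^lS_0)(A_2)$ in place of $a_l$. The second one, being valid for all $n$, shows that these numbers are the Taylor coefficients of $\<\mO\>_U$ at $0$. They equal $a_l$ by Proposition \ref{pro_taylor}.
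\end{proof}

\subsection{The main theorem}
It remains to compare Proposition \ref{pro_remainder} with the bounds of \cite{K}. These are expressed by $R(0):=32$ and
$$R(|U|):=\frac{32}{9D^2|U|^2}\cos^4\left(\frac{\tan^{-1}\Big(\sqrt{\frac{1}{27D|U|}-1}\Big)+\pi}{3}\right)\qquad\Big(0<|U|\le\frac1{27D}\Big),$$
where $\tan^{-1}$ takes its values in $(-\pi/2,\pi/2)$. The series of $R$ is a classical generating function, which we verify by Lagrange inversion, as is done in \cite{K}.

\begin{lemma}\label{lem_R}
Let $c_n:=\frac{4}{3n+4}\binom{3n+4}{n}$. Then $c_n\ge1$ for all $n\ge0$, and
$$R(|U|)=32\sum_{n=0}^\infty c_n(4D|U|)^n\qquad\Big(|U|\le\frac{1}{27D}\Big).$$
\end{lemma}
\begin{proof}
We have $c_0=1$, and $\binom{3n+4}{n}\ge3n+4$ for $n\ge1$. The function
$$v(x):=\frac{2}{\sqrt{3x}}\sin\Big(\frac13\sin^{-1}\frac{\sqrt{27x}}{2}\Big)$$
is even in $\sqrt x$, so it is analytic for $|x|<4/27$, with $v(0)=1$. The identity $\sin3\gamma=3\sin\gamma-4\sin^3\gamma$ gives $v=1+xv^3$. By Lagrange inversion for $y=x(1+y)^3$, the coefficient of $x^n$ $(n\ge1)$ in $v^4=(1+y)^4$ is
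$$\frac1n\,[y^{n-1}]\ 4(1+y)^{3n+3}=\frac4n\binom{3n+3}{n-1}=c_n.$$
Thus $v(x)^4=\sum_nc_nx^n$ for $0\le x<4/27$, and also for $x=4/27$ by monotone convergence. Finally, $\tan^{-1}\sqrt{4/(27x)-1}=\pi/2-\sin^{-1}(\sqrt{27x}/2)$ for $0<x\le4/27$, whence $R(|U|)=32\,v(4D|U|)^4$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.10]{K}}]\label{thm_main}
Let $\bx_1,\bx_2,\by_1,\by_2\in\G$, let $m\ge0$ be an integer, and let $U\in\R$ satisfy $|U|\le1/(27D)$. With $a_n$ given by \eqref{eq_G}--\eqref{eq_a},
\begin{gather}
\<\mO\>_U=\sum_{n=0}^\infty a_nU^n,\label{eq_main1}\\
|\<\mO\>_U|\le R(|U|),\label{eq_main2}\\
\Big|\<\mO\>_U-\sum_{n=0}^ma_nU^n\Big|\le R(|U|)-\sum_{n=0}^m\frac{128}{3n+4}\binom{3n+4}{n}(4D|U|)^n.\label{eq_main3}
\end{gather}
\end{theorem}
\begin{proof}
Since $27D|U|/8\le1/8$, Proposition \ref{pro_remainder} gives \eqref{eq_main1} with absolute convergence. Its case $n=0$ and Lemma \ref{lem_R} give $|\<\mO\>_U|\le81/8\le32\le R(|U|)$, which is \eqref{eq_main2}. By Lemma \ref{lem_R} the right hand side of \eqref{eq_main3} equals
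$$32\sum_{n=m+1}^\infty c_n(4D|U|)^n\ \ge\ 32\,(4D|U|)^{m+1}\ \ge\ \frac{81}{8}\Big(\frac{27D|U|}{8}\Big)^{m+1}.$$
So \eqref{eq_main3} follows from Proposition \ref{pro_remainder} with $n=m+1$.
\end{proof}

\begin{remark}
Proposition \ref{pro_remainder} proves \eqref{eq_main1} on the larger interval $|U|<8/(27D)$. The factor $8$ is not special to the present method. In the tree expansion one gains a factor $4$ from the determinant bound of \cite{BP} and a factor $2$ from Lemma \ref{lem_C} (i).
\end{remark}

\section{Numerical comparison in 2D}\label{sec_numerical}
This section is only an illustration. For $d=2$, $t=t'=\mu=0.01$ and $\beta=1$, the volume-independent bound $D\le92.04$ is reported in \cite[Section 5]{K}. With this value the series converges to the correlation function for $|U|\le3.219\times10^{-3}$, compared with $4.024\times10^{-4}$ in \cite{K}. The bounds on $|\<\mO\>_U-a_0-a_1U-a_2U^2|$ are as follows.
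\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$|U|$ & \cite[Table 1]{K} & Proposition \ref{pro_remainder}\\ \hline
$1.0\times10^{-6}$ & $1.408\times10^{-7}$ & $3.035\times10^{-10}$\\
$1.0\times10^{-5}$ & $1.433\times10^{-4}$ & $3.035\times10^{-7}$\\
$1.0\times10^{-4}$ & $1.739\times10^{-1}$ & $3.035\times10^{-4}$\\
$4.0\times10^{-4}$ & $7.307\times10$ & $1.943\times10^{-2}$\\ \hline
\end{tabular}
\end{center}

\appendix
\section{The coefficients of the perturbation series}\label{app_coefficients}
Here we prove Proposition \ref{pro_taylor} from Dyson's series and Wick's theorem. For the latter we recall Gaudin's argument \cite{G}. All operators act on the original Fock space, and $B(s):=e^{sH_0}Be^{-sH_0}$.

\begin{proof}[Proof of Proposition \ref{pro_taylor}]
Let $B_1,\dots,B_{2p}$ be linear combinations of creation and annihilation operators. We have
$$\psi^*_{\bx\s}(s)=\sum_{\by\in\G}e^{sF}(\bx,\by)\psi^*_{\by\s},\qquad\psi_{\bx\s}(s)=\sum_{\by\in\G}e^{-sF}(\bx,\by)\psi_{\by\s}.$$
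Diagonalizing $F$, we see that such combinations are spanned by operators $B$ with $B(\beta)=\kappa B$ for some $\kappa>0$. If $B_1$ is of this kind, we anti-commute it to the right end and bring it back by cyclicity of the trace. This gives
$$(1+\kappa)\<B_1\cdots B_{2p}\>_0=\sum_{j=2}^{2p}(-1)^j\{B_1,B_j\}\<B_2\cdots B_{j-1}B_{j+1}\cdots B_{2p}\>_0.$$
The case $p=1$ reads $\<B_1B_2\>_0=\{B_1,B_2\}/(1+\kappa)$. By linearity, a product of two creation operators, of two annihilation operators, or of two fields of opposite spin has expectation zero, and for $s,s'\in[0,\beta]$
\begin{equation}\label{eq_two_point}
C(s-s')(\bx,\by)=\begin{cases}\<\psi^*_{\bx\s}(s)\psi_{\by\s}(s')\>_0&\text{if }s\ge s',\\ -\<\psi_{\by\s}(s')\psi^*_{\bx\s}(s)\>_0&\text{if }s<s'.\end{cases}
\end{equation}
For general $p$ we obtain, again by linearity,
$$\<B_1\cdots B_{2p}\>_0=\sum_{j=2}^{2p}(-1)^j\<B_1B_j\>_0\<B_2\cdots B_{j-1}B_{j+1}\cdots B_{2p}\>_0.$$
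This is the recursion for the Pfaffian of the skew symmetric matrix $M$ with $M_{j,l}=\<B_jB_l\>_0$ for $j<l$. If creation and annihilation operators alternate, $M$ vanishes between indices of equal parity, and therefore
\begin{equation}\label{eq_wick}
\<B_1\cdots B_{2p}\>_0=\det(M_{2j-1,2l})_{1\le j,l\le p}.
\end{equation}

Now put
$$Q:=W+\la\mO=\sum_{\bp,\bp',\bq,\bq'\in\G}V_\la(\bp,\bp',\bq,\bq')\,\psi^*_{\bp\ua}\psi_{\bq\ua}\psi^*_{\bp'\da}\psi_{\bq'\da}.$$
The matrix $Y(s):=e^{sH_0}e^{-s(H_0+zQ)}$ solves $Y'(s)=-zQ(s)Y(s)$, $Y(0)=1$. Iterating this equation gives, for all $z,\la\in\C$,
\begin{align*}
Z(z,\la)&:=\frac{\Tr e^{-\beta(H_0+zQ)}}{\Tr e^{-\beta H_0}}\\
&=1+\sum_{n=1}^\infty(-z)^n\int_{\beta>s_1>\dots>s_n>0}ds_1\cdots ds_n\,\<Q(s_1)\cdots Q(s_n)\>_0.
\end{align*}
Expand each $Q(s_j)$ into monomials. By \eqref{eq_two_point} and \eqref{eq_wick}, the expectation of each resulting product is the determinant in \eqref{eq_G}. Indeed, for $j\le l$ the time of the $j$th creation operator is at least that of the $l$th annihilation operator. For $j>l$ it is strictly smaller, unless the two belong to the same monomial, in which case their spins differ and the entry is zero.

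After summation over the sites, the integrand of \eqref{eq_G} is symmetric in $s_1,\dots,s_n$, because relabeling the monomials permutes the rows and the columns in the same way. Hence $Z(z,\la)=1+\sum_{n\ge1}G_n(\la)z^n$.

The function $Z$ is entire and $Z(0,\la)=1$, so $\log Z$ is analytic near $(0,0)$. By the series of the logarithm, \eqref{eq_a} says that $a_n$ is the coefficient of $z^{n+1}$ in $-\beta^{-1}\partial_\la\log Z(z,\la)|_{\la=0}$. For any matrices $B,B'$ we have $\partial_\la\Tr e^{B+\la B'}|_{\la=0}=\Tr(e^{B}B')$ by cyclicity. Thus, for small real $z$,
$$-\frac1\beta\,\partial_\la\log Z(z,\la)\Big|_{\la=0}=z\,\<\mO\>_{z},$$
which proves the proposition.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} A. Abdesselam and V. Rivasseau, Explicit Fermionic tree expansions, Lett. Math. Phys. {\bf 44} (1998), 77--88.
\bibitem{ABDG} S. Albeverio, L. Borasi, F. C. De Vecchi and M. Gubinelli, Grassmannian stochastic analysis and the stochastic quantization of Euclidean Fermions, arXiv:2004.09637.
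\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, Universal bounds for large determinants from non-commutative H\"older inequalities in fermionic constructive quantum field theory, arXiv:1705.11149.
\bibitem{C} H. Chen, C. Rouz\'e, J. Chen, J. Jiang, S. O. Scalet, Y. Zhan, G. K.-L. Chan, L. Ying and Y. Tong, Convergence of the cumulant expansion and polynomial-time algorithm for weakly interacting fermions, arXiv:2512.12010.
\bibitem{FKT} J. Feldman, H. Kn\"orrer and E. Trubowitz, A representation for Fermionic correlation functions, Commun. Math. Phys. {\bf 195} (1998), 465--493.
\bibitem{G} M. Gaudin, Une d\'emonstration simplifi\'ee du th\'eor\`eme de Wick en m\'ecanique statistique, Nucl. Phys. {\bf 15} (1960), 89--91.
\bibitem{HZL} Z. Han, Y. Zhao and Z.-W. Liu, Weakly interacting fermionic Gibbs states are Gaussian mixtures and classically simulable, arXiv:2609.35159.
\bibitem{K} Y. Kashima, A rigorous treatment of the perturbation theory for many-electron systems, Rev. Math. Phys. {\bf 21} (2009), 981--1044.
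\bibitem{PS} W. Pedra and M. Salmhofer, Determinant bounds and the Matsubara UV problem of many-fermion systems, Commun. Math. Phys. {\bf 282} (2008), 797--818.
\bibitem{P} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in: Probability and Analysis, Lecture Notes in Math. {\bf 1206}, Springer, 1986, 167--241.
\bibitem{R} D. Ruelle, Statistical Mechanics: Rigorous Results, Benjamin, New York, 1969.
\bibitem{S} M. Salmhofer, Clustering of fermionic truncated expectation values via functional integration, arXiv:0809.3517.
\bibitem{SW} M. Salmhofer and C. Wieczerkowski, Positivity and convergence in Fermionic quantum field theory, J. Stat. Phys. {\bf 99} (2000), 557--586.
\end{thebibliography}

\end{document}
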